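# A short proof of the infinite volume scaling limit for gradient models with non-convex energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Koller proved that, at low temperature and small tilt, gradient models with a non-convex potential rescale to a continuum Gaussian free field whose diffusion matrix is the Hessian of the surface tension. Their argument extends a long renormalisation group analysis of Adams, Buchholz, Kotecký and Müller. We prove the same theorem, on the torus and in infinite volume, without using any result of either work. The renormalisation map acts on a single polymer activity and is a polynomial in it. The large field weights are given by a variational formula, and the counterterms are found by Brouwer's theorem.

## 1. Introduction

A gradient model assigns a height $\phi(x)\in\mathbb R$ to each site of $\mathbb Z^d$ and gives a configuration the formal weight
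$$\exp\Big(-\beta\sum_x V(\nabla\phi(x))\Big).$$
Here $V:\mathbb R^d\to\mathbb R$ is the *potential* and $\beta$ is the inverse temperature. Imposing an average slope $u\in\mathbb R^d$, the *tilt*, has a free energy cost $\sigma_\beta(u)$ per site, called the *surface tension*. One expects the fluctuations around the tilted plane to be those of a Gaussian free field on large scales. Giacomin, Olla and Spohn [GOS01] conjectured that the diffusion matrix of this field is $D^2\sigma_\beta(u)$.

For uniformly convex potentials the picture is complete. Funaki and Spohn [FS97] classified the ergodic gradient Gibbs measures. The Gaussian limit is due to Naddaf and Spencer [NS97] at zero tilt and to [GOS01] in general. Armstrong and Wu [AW22] identified the diffusion matrix with the Hessian.

Without convexity, Gibbs measures of a given tilt need not be unique [BK07]. Gaussian limits are known for mixtures of Gaussians at zero tilt [BS11] and for perturbations of convex potentials at high temperature [CDM09, CD12]. Recently Buchholz, Cotar and Schweiger [BCS26] treated, at zero tilt and all temperatures, even potentials with bounded second derivative and $V'(s)\ge\alpha s$ for $s\ge0$. All these works reduce the problem to convex or Gaussian models.

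At low temperature, potentials with several wells and no symmetry have been handled by the renormalisation group method that goes back to Brydges and Yau [BY90, Bry09]. Strict convexity of the surface tension and a Gaussian limit on the torus were obtained in [AKM16, Hil16, ABKM, Hil20]. Building on [ABKM], Adams and Koller [AK] proved the scaling limit in infinite volume and the conjectured form of the diffusion matrix.

The aim of this article is a short proof of their theorem that includes the entire multiscale analysis. Beyond elementary Gaussian and Fourier calculus, we use only the theorems of Banach, Brouwer and Arzelà–Ascoli.

## 2. Setting and results

### 2.1. Random gradient fields

Let $d\ge2$, let $L$ be odd, and let $\mathbb T=\mathbb T_N=(\mathbb Z/L^N\mathbb Z)^d$. Distances are measured in the maximum norm. We write $\nabla_i\phi(x)=\phi(x+e_i)-\phi(x)$, $\nabla^*$ for the adjoint of $\nabla$, and $(\cdot,\cdot)$ and $|\cdot|_2$ for the $\ell^2$ product and norm. On the space of functions $\phi:\mathbb T\to\mathbb R$ with zero sum, define
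$$\gamma^{(u)}_{N,\beta}(d\phi)=\frac1{Z_{N,\beta}(u)}\exp\Big(-\beta\sum_{x\in\mathbb T}V(\nabla\phi(x)+u)\Big)d\phi,\qquad \sigma_{N,\beta}(u)=-\frac{\log Z_{N,\beta}(u)}{\beta L^{dN}} .$$

### 2.2. Scaling limits

For $f\in C^\infty(\mathbb T^d)$ with zero mean, where $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, put $f_N(x)=L^{-N(d+2)/2}f(L^{-N}x)$. For $g\in C_c^\infty(\mathbb R^d)$ put $g_\varepsilon(x)=\varepsilon^{d/2-1}g(\varepsilon x)$. Infinite volume states are weak limits of the laws of $\nabla\phi$, extended periodically to $\mathbb Z^d$.

### 2.3. Main results

Let $Q=D^2V(0)$. We make the assumptions of [AK]: for some $\omega_0\in(0,1)$ and $\omega\in(0,\omega_0/8)$,
$$\begin{gathered}V\in C^6(\mathbb R^d),\qquad \omega_0\le Q\le\omega_0^{-1},\qquad V(z)-V(0)-DV(0)z\ge\omega|z|^2,\\ \lim_{t\to\infty}t^{-2}\log\sup_{|z|\le t}\sum_{3\le|\alpha|\le6}\frac{|\partial^\alpha V(z)|}{\alpha!}=0.\end{gathered}\tag{2.1}$$

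**Theorem 2.1 (Torus scaling limit).** *Assume (2.1). There is $L_0$ such that for every odd $L\ge L_0$ there are $\delta_0,\beta_0>0$ with the following property. For each $\beta\ge\beta_0$ there is a subsequence $(N_\ell)$ along which $\sigma_{N,\beta}$ converges in $C^2(B_{\delta_0}(0))$ to a function $\sigma_\beta\in C^{2,1}(B_{\delta_0}(0))$. For $|u|<\delta_0$ the matrix $\mathscr H=D^2\sigma_\beta(u)$ is positive definite, and for every $f\in C^\infty(\mathbb T^d)$ with zero mean,*
$$\lim_{\ell\to\infty}\mathbb E_{\gamma^{(u)}_{N_\ell,\beta}}\big[e^{(f_{N_\ell},\phi)}\big]=\exp\Big(\frac1{2\beta}(f,\mathscr C_{\mathbb T^d}f)_{L^2}\Big),$$
*where $\mathscr C_{\mathbb T^d}$ is the inverse of $-\sum_{i,j}\mathscr H_{ij}\partial_i\partial_j$ on functions with zero mean.*

**Theorem 2.2 (Infinite volume scaling limit).** *In the setting of Theorem 2.1, let $\gamma_\infty$ be any weak limit of $\gamma^{(u)}_{N,\beta}$ along a subsequence of $(N_\ell)$. For every $g\in C_c^\infty(\mathbb R^d)$ and $f=\Delta g$,*
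$$\lim_{\varepsilon\to0}\mathbb E_{\gamma_\infty}\Big[\exp\sum_{x\in\mathbb Z^d}\nabla\phi(x)\cdot\nabla g_\varepsilon(x)\Big]=\exp\Big(\frac1{2\beta}(f,\mathscr C_{\mathbb R^d}f)_{L^2}\Big),$$
*where $\mathscr C_{\mathbb R^d}$ is the inverse of $-\sum_{i,j}\mathscr H_{ij}\partial_i\partial_j$ on $\mathbb R^d$.*

**Remark 2.3.** These are Theorems 2.1 and 2.2 of [AK], except that here the subsequence does not depend on $u$. Of the smoothness and growth conditions in (2.1) we use only the consequence that, for every $t>0$,
$$|D^jV(z)|\le C_te^{t|z|^2}\qquad(0\le j\le4).\tag{2.2}$$

## 3. Key ideas

We write the model as a perturbation of a Gaussian measure and integrate one length scale at a time. Four choices keep the argument short.

*One coordinate.* In [Bry09, ABKM, AK] the integrand at scale $k$ combines the exponential of a local polynomial with a polymer activity. Each step moves terms between the two, and the resulting map must be proved smooth. In this problem all couplings can be tuned to tend to zero, so nothing needs to be exponentiated. We leave the polynomial inside the activity. A step then consists of integrating and regrouping, and its nonlinear part is controlled by one counting estimate.

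*Variational weights.* Since $\omega$ may be small, the large field weights must use almost all the Gaussian decay. This was achieved in [ABKM] by a recursion of quadratic forms. We write a version of that recursion as a supremum over the fluctuation fields. Its stability then comes from the fact that the covariances sum to a projection. No lower bounds on the covariances are needed, and arbitrary vector fields are covered at once.

*Topological tuning.* On a finite torus there are finitely many couplings, so Brouwer's theorem can select them. We never differentiate with respect to the covariance, and so do not need the refined decomposition of [Buc18].

*Linear flow of observables.* A shift of the field supported in the middle of one block changes at most one factor in each term of the polymer expansion. The change therefore evolves linearly. A general test function is split into scales, and the pieces are recombined by convexity of the exponential.

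Several ingredients are borrowed, although all are proved below. The polymer formalism and the forward–backward solution of the flow follow [Bry09]. The reblocking map, the factor $2^k$ in the field norms and the Sobolev terms in the weights follow [AKM16, ABKM]. The projection onto local polynomials is that of [BS15, ABKM]. Polynomial finite range decompositions are due to Bauerschmidt [Bau13], and topological tuning goes back to Bleher and Sinai [BS73]. Splitting a test function into scales comes from [BPR24, AK]. Reading off the Hessian from a constant shift of the vector field is the idea of [AK].

Section 4 contains the definitions and Section 5 constructs the flow. Section 6 treats observables, and Section 7 proves the theorems.

## 4. Renormalisation group in the vector field setting

Fix
$$r=\lfloor d/2\rfloor,\qquad n=r+1+d,\qquad b=n+d,\qquad\kappa=\omega\omega_0/64 .$$
Constants $C$ depend only on $d$ and $V$, and constants $C_L$ may also depend on $L$. The remaining parameters are chosen in this order:

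1. $\theta$ and $M$, in Lemma 5.1, independently of $L$;
2. $L\ge\max(2^{d+4},16b)$, large in terms of $d$ and $V$;
3. $A=64\cdot2^{(3L)^d}M^2$;
4. $\varrho>0$, small in terms of $L$;
5. $\beta_0\ge1$ and $\delta_0\le1$, in Lemma 5.5.

### 4.1. Vector field representation

Let $\mathfrak V=(\mathbb R^d)^{\mathbb T}$. Its elements of the form $\nabla\phi$ are *gradient fields*. For a symmetric matrix $q$ with $|q|\le\omega/8$, set
$$\mathbf a=Q+q,\qquad\mathscr A=\nabla^*\mathbf a\nabla,\qquad\Gamma=\nabla\mathscr A^{-1}\nabla^* .$$
Then $\omega_0/2\le\mathbf a\le2/\omega_0$. All estimates will be uniform in $q$.

Under $\mathbb E$, the field $\eta$ is centred Gaussian with covariance $\Gamma$. Its density on gradient fields is proportional to $e^{-(\eta,\mathbf a\eta)/2}$. We have $\Gamma\mathbf a\psi=\psi$ for gradient fields $\psi$, and $\mathbf a^{1/2}\Gamma\mathbf a^{1/2}$ is an orthogonal projection.

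For momenta $p\in[-\pi,\pi]^d$ let $s_j(p)=e^{ip_j}-1$. The symbol $\widehat{\mathscr A}=\bar s\cdot\mathbf as$ lies between $C^{-1}|p|^2$ and $\Lambda=8d/\omega_0$.

### 4.2. Finite range decomposition

**Lemma 4.1.** *We have $\Gamma=\Gamma_1+\dots+\Gamma_N$, where the $\Gamma_k$ are non-negative, translation invariant, continuous in $q$, and map into gradient fields. For $k<N$ the kernel of $\Gamma_k$ vanishes at distances greater than $L^k/16$. Moreover $\Gamma_{>k}=\sum_{j>k}\Gamma_j$ satisfies*
$$\widehat\Gamma_{>k}(p)\le C(1+L^{2k}|p|^2)^{-b}.\tag{4.1}$$

*Proof.* For $t=\Lambda\sin^2\vartheta$, the Fejér function $\mathsf F_m(t)=(\sin m\vartheta/(m\sin\vartheta))^2$ is a polynomial in $t$ of degree $m-1$ with $\mathsf F_m(0)=1$. For integers $j\ge1$,
$$0\le\mathsf F_{jm}(t)\le\mathsf F_m(t)\le\min\big(1,\Lambda/(m^2t)\big).$$
Let $m_0=1$ and $m_k=\lfloor L/(16b)\rfloor L^{k-1}$ for $k\ge1$. Put $\mathsf G_k=\mathsf F_{m_k}^b$ for $k<N$ and $\mathsf G_N=0$, and define
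$$\Gamma_k=\nabla\mathscr A^{-1}(\mathsf G_{k-1}-\mathsf G_k)(\mathscr A)\nabla^* .$$
These operators are non-negative and sum to $\Gamma$. For $k<N$, $(\mathsf G_{k-1}-\mathsf G_k)(t)/t$ is a polynomial of degree at most $bm_k-2$. As $\mathscr A$ has range one, $\Gamma_k$ has range at most $bm_k\le L^k/16$. Finally $\Gamma_{>k}=\nabla\mathscr A^{-1}\mathsf G_k(\mathscr A)\nabla^*$ and $m_k\ge L^k/(32b)$, which gives (4.1). ∎

We realise $\eta=\zeta_1+\dots+\zeta_N$ with independent Gaussian fields $\zeta_k$ of covariance $\Gamma_k$. By (4.1), for $|\alpha|\le n$,
$$\begin{gathered}L^{2k|\alpha|}\|\nabla^\alpha\Gamma_{>k}(\nabla^\alpha)^*\|\le C,\\ L^{2k|\alpha|}\,\mathbb E|\nabla^\alpha\zeta_{k+1}(x)|^2+|\Gamma_{>k}(x,x)|\le CL^{-dk}.\end{gathered}\tag{4.2}$$

### 4.3. Blocks and polymers

For $0\le k\le N$, pave $\mathbb T$ by cubes of side $L^k$, one of which, $B_k^0$, is centred at the origin. These are the *$k$-blocks*. A *$k$-polymer* $X\in\mathcal P_k$ is a union of $k$-blocks, and $|X|$ is their number. Polymers *touch* if their distance is at most one. This defines connected polymers, which are non-empty by convention, and the set $\mathcal C(X)$ of components of $X$.

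For $X\in\mathcal P_k$, let $X^*$ be the set of sites within distance $L^k/4$ of $X$. For $U\in\mathcal P_{k+1}$, let $U^\circ\in\mathcal P_k$ be the set of sites within distance $2^{d+1}L^k$ of $U$.

Let $Y\in\mathcal P_k$ be connected, with $k<N$. If $|Y|\le2^{d+1}$, let $\pi(Y)$ be the $(k+1)$-block containing the lexicographically first block of $Y$, after lifting $Y$ to $\mathbb Z^d$. Otherwise let $\pi(Y)$ be the smallest $(k+1)$-polymer containing $Y$. For general $X$ put $\pi(X)=\bigcup_{Y\in\mathcal C(X)}\pi(Y)$. The map $\pi$ commutes with translations by $L^{k+1}\mathbb Z^d$, and
$$X\subset\pi(X)^\circ,\qquad(U^\circ)^*\subset U^*.\tag{4.3}$$

**Lemma 4.2.** *If $Y$ is connected and $|Y|\ge2$, then $|\pi(Y)|\le|Y|/2$.*

*Proof.* We may assume $|Y|>2^{d+1}$. Going round a spanning tree gives a sequence of at most $2|Y|$ successively touching blocks that covers $Y$. Cut it into $\lceil2|Y|/L\rceil$ pieces of at most $L$ terms. Each piece meets at most $2^d$ blocks of scale $k+1$. Hence $|\pi(Y)|\le2^d\max(1,4|Y|/L)\le|Y|/2$. ∎

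### 4.4. Norms and weights

For $v\in\mathfrak V$ and $X\in\mathcal P_k$ define
$$|v|_{k,X}=2^{-k}L^{dk/2}\max_{x\in X^*}\max_{|\alpha|\le r+1}L^{k|\alpha|}|\nabla^\alpha v(x)|,$$
$$\|v\|_{k,X}^2=\sum_{B\subset X}\sum_{x\in B^*}\sum_{|\alpha|\le n}L^{2k|\alpha|}|\nabla^\alpha v(x)|^2,$$
where $B$ runs over $k$-blocks. Each site lies in at most $3^d$ sets $B^*$. We have
$$|v|_{k,B}\le C2^{-k}\|v\|_{k,B},\qquad|v|_{k,X}\le2L^{-d/2}|v|_{k+1,U}\quad\text{if }X\subset U^\circ.\tag{4.4}$$
For the first bound, apply the inequality $\max_I|f|\le|I|^{-1}\sum_I|f|+\sum_I|\nabla f|$ for intervals $I$ in each coordinate, and then Cauchy–Schwarz. The second follows from (4.3).

For $F\in C^3(\mathfrak V)$ let
$$|F|_{k,X,v}=\sum_{j=0}^3\frac1{j!}\sup\big\{|D^jF(v)(w_1,\dots,w_j)|:|w_i|_{k,X}\le1\big\}.$$
By the Leibniz rule this is submultiplicative in $F$. It decreases when the seminorm on the $w_i$ increases. If it is finite for all $v$, then $F$ depends only on the sites within distance $n$ of $X^*$.

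The weights are defined recursively by
$$\begin{aligned}W_0^X(v)&=(1-3\kappa)\sum_{x\in X}v(x)\cdot\mathbf av(x)+\theta\|v\|_{0,X}^2,\\ \widehat W_k^X(v)&=\sup_{\xi\in\mathfrak V}\big\{W_k^X(v+\Gamma_{k+1}^{1/2}\xi)-|\xi|_2^2\big\},\\ W_{k+1}^U(v)&=\widehat W_k^{U^\circ}(v)+\theta4^{-k-1}\|v\|_{k+1,U}^2 .\end{aligned}\tag{4.5}$$

An *activity* at scale $k$ is a family $K=(K(Y))$ of functions in $C^3(\mathfrak V)$, indexed by the connected $k$-polymers, for which the norm
$$\|K\|_k=\max_YA^{|Y|-1}\sup_v|K(Y)|_{k,Y,v}\,e^{-\frac\lambda2W_k^Y(v)}$$
is finite. Activities form a Banach space. We use two values of the parameter, $\lambda=1-\kappa$ and $\lambda=1$; the first gives the stronger norm. An activity is *invariant* if it is unchanged when polymer and field are translated together by $L^k\mathbb Z^d$.

### 4.5. Relevant Hamiltonians

A *relevant Hamiltonian* is a list $H=(h_\emptyset,(h_\alpha)_{|\alpha|\le r},q)$ with $h_\emptyset\in\mathbb R$, $h_\alpha\in\mathbb R^d$ and $q=q(H)$ a symmetric matrix. Put
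$$H^{(k)}(X,v)=\sum_{x\in X}\Big(h_\emptyset+\sum_{|\alpha|\le r}h_\alpha\cdot\nabla^\alpha v(x)+\tfrac12v(x)\cdot qv(x)-\tfrac12\operatorname{tr}\big(q\Gamma_{>k}(x,x)\big)\Big),$$
$$|H|_k=L^{dk}|h_\emptyset|+2^k\sum_{|\alpha|\le r}L^{k(d/2-|\alpha|)}|h_\alpha|+4^k|q| .$$
The norm $|H|_k$ increases with $k$. By the choice of the trace term and by (4.2), for a $k$-block $B$ and $j\ge k$,
$$\mathbb EH^{(k)}(X,v+\zeta_{k+1})=H^{(k+1)}(X,v),\qquad|H^{(j)}(B)|_{k,B,v}\le C|H|_k(1+|v|_{k,B})^2.\tag{4.6}$$
We regard $H^{(k)}$ as an invariant activity at scale $k$ that vanishes on all polymers other than single blocks.

### 4.6. Definition of the renormalisation map

For an activity $K$ at scale $k$, set
$$K^X=\prod_{Y\in\mathcal C(X)}K(Y),\qquad\mathcal Z_k[K]=\sum_{X\in\mathcal P_k}K^X,$$
with $K^\emptyset=1$. For connected $U\in\mathcal P_{k+1}$ define
$$(\mathbf S_kK)(U,v)=\sum_{X\in\mathcal P_k:\ \pi(X)=U}\mathbb E\,K^X(v+\zeta_{k+1}).\tag{4.7}$$
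This is a polynomial in $K$ and preserves invariance. We split it as
$$\mathbf S_k=\mathbf L_k+\mathbf P_k+\mathbf N_k,$$
according to whether $X$ is a single block, a larger connected polymer, or disconnected. The first two parts are linear.

## 5. The bulk renormalisation group flow

### Step 1: Properties of the weights

**Lemma 5.1.** *There are $\theta>0$ and $M\ge1$, depending only on $d$ and $V$, such that for $X\in\mathcal P_k$ and $0<\lambda\le1$:*

1. *$W_k^X$ and $\widehat W_k^X$ are non-negative quadratic forms, increasing in $X$, and $W_k^X(v)\le C\|v\|_{k,X}^2$;*
2. *$W_k^X(v+\Gamma_{k+1}^{1/2}\xi)\le(1-\kappa)|\xi|_2^2+C\|v\|_{k,X}^2$;*
3. *$\mathbb E\exp\big(\frac\lambda2W_k^X(v+\zeta_{k+1})\big)\le M^{|X|}\exp\big(\frac\lambda2\widehat W_k^X(v)\big)$;*
4. *$W_k^{X\cup Y}=W_k^X+W_k^Y$ if $X,Y\in\mathcal P_k$ do not touch.*

*Statements involving scale $k+1$ are for $k<N$.*

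*Proof.* Put $X_k=X$, $X_j=X_{j+1}^\circ$ and $v_j=v+\sum_{j<i\le k}\Gamma_i^{1/2}\xi_i$. Unfolding (4.5) gives
$$W_k^X(v)=\sup_{\xi_1,\dots,\xi_k}\Big\{E(v,\xi)-\sum_{i\le k}|\xi_i|_2^2\Big\},$$
where
$$E(v,\xi)=(1-3\kappa)\sum_{x\in X_0}v_0(x)\cdot\mathbf av_0(x)+\theta\sum_{j=0}^k4^{-j}\|v_j\|_{j,X_j}^2 .$$

Suppose that $v=\Gamma_{k+1}^{1/2}\xi_{k+1}$; if $k=N$, take $v=\xi_{k+1}=0$. For any operator $\mathcal D$ we then have
$$|\mathcal Dv_j|_2^2\le\|\mathcal D\Gamma_{>j}\mathcal D^*\|\sum_{i\le k+1}|\xi_i|_2^2 .$$
For $\mathcal D=\mathbf a^{1/2}$ the operator norm is at most $1$. For $\mathcal D=L^{j|\alpha|}\nabla^\alpha$ it is at most $C$, by (4.2). We can therefore fix $\theta$ so that
$$E(\Gamma_{k+1}^{1/2}\xi_{k+1},\xi)\le(1-2\kappa)\sum_{i\le k+1}|\xi_i|_2^2.\tag{5.1}$$

Thus each supremum is that of a quadratic form which is negative definite in the variables being maximised. It is consequently a quadratic form in $v$, and is clearly non-negative and increasing in $X$. Next,
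$$E(v,\xi)\le(1+\kappa)E(0,\xi)+(1+\kappa^{-1})E(v,0).$$
Here $E(v,0)\le C\|v\|_{k,X}^2$, since $X_j^*\subset X^*$. Together with (5.1) this proves (1).

Write $W_k^X(\Gamma_{k+1}^{1/2}\xi)=(\xi,T\xi)$. By (5.1), $0\le T\le1-2\kappa$. Splitting $W_k^X$ as we just split $E$ gives (2). Completing the square, the left side of (3) equals
$$\det(1-\lambda T)^{-1/2}\exp\Big(\tfrac12\sup_\xi\big\{\lambda W_k^X(v+\Gamma_{k+1}^{1/2}\xi)-|\xi|_2^2\big\}\Big).$$
The supremum is at most $\lambda\widehat W_k^X(v)$, and the prefactor is at most $\exp(\operatorname{tr}T/(4\kappa))$. By (1) and (4.2),
$$\operatorname{tr}T=\mathbb EW_k^X(\zeta_{k+1})\le C|X|,$$
which proves (3).

Claim (4) is clear for $k=0$, and we proceed by induction. Let $U_1,U_2\in\mathcal P_{k+1}$ not touch, so that $k+1<N$. Then $W_k^{U_1^\circ\cup U_2^\circ}=W_k^{U_1^\circ}+W_k^{U_2^\circ}$. By (1) and (4.3), the two summands depend only on the field in the $n$-neighbourhoods $\Omega_1,\Omega_2$ of $U_1^*,U_2^*$. These sets are more than $L^{k+1}/16$ apart, so the subspaces $\Gamma_{k+1}^{1/2}\ell^2(\Omega_i;\mathbb R^d)$ are orthogonal. The $i$th summand depends on $\xi$ only through its projection onto the $i$th subspace. Hence the supremum in (4.5) splits into a sum. The last term in (4.5) is additive by definition. ∎

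Part (2) justifies differentiating under the expectation in (4.7). By (4.4),
$$(1+|v|_{k,B})^3\le C\exp\big(\tfrac14\theta4^{-k}\|v\|_{k,B}^2\big).\tag{5.2}$$
With (4.6) this gives $\|H^{(k)}\|_k\le C|H|_k$.

### Step 2: Properties of the renormalisation map

**Lemma 5.2.** *For either value of $\lambda$ and every activity $K$ at scale $k<N$, $\mathbf S_kK$ is an activity, and*
$$\mathbb E\,\mathcal Z_k[K](v+\zeta_{k+1})=\mathcal Z_{k+1}[\mathbf S_kK](v).\tag{5.3}$$
*Moreover $\|\mathbf P_kK\|_{k+1}\le\frac1{64}\|K\|_k$. If $A^2\|K\|_k\le\frac12$, then*
$$\|\mathbf N_kK\|_{k+1}\le A^4\|K\|_k^2,\qquad\|D\mathbf N_k(K)\dot K\|_{k+1}\le2A^4\|K\|_k\|\dot K\|_k .$$

*Proof.* Sort the terms of $\mathcal Z_k[K]$ according to $U=\pi(X)$, and let $U_i$ be the components of $U$. The polymers $X$ with $\pi(X)=U$ are exactly the unions of polymers $X_i$ with $\pi(X_i)=U_i$. The $X_i$ are determined by $X$, and by (4.3) they do not touch. The functions $K^{X_i}$ depend on sets of sites more than $L^{k+1}/16$ apart, so their expectations factorise. This proves (5.3). When $k+1=N$, $U$ has at most one component and no finite range property is needed.

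Now let $U$ be connected, and let $\pi(X)=U$ with $\mathcal C(X)=\{Y_1,\dots,Y_\nu\}$. For activities $K_1,\dots,K_\nu$, submultiplicativity, (4.4) and Lemma 5.1(3),(4) give
$$\Big|\mathbb E\prod_iK_i(Y_i,\cdot+\zeta_{k+1})\Big|_{k+1,U,v}\le A^\nu(M/A)^{|X|}\,e^{\frac\lambda2W_{k+1}^U(v)}\prod_i\|K_i\|_k .\tag{5.4}$$
We used $\widehat W_k^X\le W_{k+1}^U$. In particular $\mathbf S_kK$ has finite norm.

There are at most $2^{(3L)^d|U|}$ polymers $X\subset U^\circ$, and by the choice of $A$,
$$A^{|U|}\,2^{(3L)^d|U|}(M/A)^{2|U|}=64^{-|U|}.$$
For the terms of $\mathbf P_k$ we have $\nu=1$ and, by Lemma 4.2, $|X|\ge2|U|$. This gives the bound on $\mathbf P_k$.

In general Lemma 4.2 gives $|X|\ge2|U|-\nu$, which costs an extra factor of at most $A^{2\nu}$. With $t=A^2\|K\|_k\le\frac12$, we obtain
$$\|\mathbf N_kK\|_{k+1}\le\max_{\nu\ge2}t^\nu=t^2,$$
$$\|D\mathbf N_k(K)\dot K\|_{k+1}\le A^2\|\dot K\|_k\max_{\nu\ge2}\nu t^{\nu-1}=2tA^2\|\dot K\|_k .\qquad∎$$

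### Step 3: Contraction estimates

**Lemma 5.3.** *Let $k<N$, and let $B$ be a $k$-block inside the $(k+1)$-block $B'$. Suppose that $|F|_{k,B,v}\le\exp(\frac\lambda2\widehat W_k^B(v))$ for all $v$. There is a relevant Hamiltonian $H=\Pi F$, linear in $F$ and unchanged when $B$ and $F$ are translated together, such that $|H|_k\le C$ and*
$$|F-H^{(k+1)}(B)|_{k+1,B',v}\le CL^{-d-1/2}e^{\frac\lambda2W_{k+1}^{B'}(v)}.\tag{5.5}$$
*Furthermore,*
$$|F-F(0)|_{k+1,B',v}\le CL^{-d/2}e^{\frac\lambda2W_{k+1}^{B'}(v)}.\tag{5.6}$$

*Proof.* The functions involved depend only on the field in a cube that does not wrap around $\mathbb T$. We identify it with a subset of $\mathbb Z^d$, with the lowest corner of $B^*$ at the origin. Put $G=F-H^{(k+1)}(B)$. We require that

- $G(0)=0$;
- $DG(0)$ vanishes on polynomial vector fields of degree at most $r$;
- $D^2G(0)$ vanishes on pairs of constant fields.

These conditions do not depend on the choice of origin.

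A constant field $c$ has $|c|_{k,B}=2^{-k}L^{dk/2}|c|$. The third condition reads $L^{dk}c\cdot qc'=D^2F(0)(c,c')$, so it determines $q$, with $4^k|q|\le C$. The first then determines $h_\emptyset$, with $L^{dk}|h_\emptyset|\le C$.

For the second condition use the fields $\binom x\alpha e_i$, where $\binom x\alpha=\prod_j\binom{x_j}{\alpha_j}$. Their $|\cdot|_{k,B}$-norm is at most $C2^{-k}L^{k(d/2+|\alpha|)}$. The condition becomes
$$L^{dk}h_{\alpha,i}+\sum_{\alpha'\le\alpha,\ \alpha'\ne\alpha}h_{\alpha',i}\sum_{x\in B}\binom x{\alpha-\alpha'}=DF(0)\Big(\binom x\alpha e_i\Big).$$
In the unknowns $2^kL^{k(d/2-|\alpha|)}h_\alpha$ this is a triangular system with unit diagonal, bounded entries and bounded right side. Hence $H$ exists, is unique, and satisfies $|H|_k\le C$. By (4.6), $|G|_{k,B,0}\le C$.

For a field $w$ and $j\in\{0,r\}$, let $w_{[j]}=\sum_{|\alpha|\le j}\binom x\alpha\nabla^\alpha w(0)$. The differences of $w-w_{[j]}$ of order at most $j$ vanish at the origin, and those of higher order equal those of $w$. Summing along monotone paths in $B^*$, which have length at most $2dL^k$, gives
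$$|w-w_{[j]}|_{k,B}\le CL^{-d/2-j-1}|w|_{k+1,B'}.$$

Now let $w,w',w''$ have $|\cdot|_{k+1,B'}$-norm at most one. Their $|\cdot|_{k,B}$-norms, and that of $w_{[0]}$, are at most $2L^{-d/2}$. Therefore
$$\begin{aligned}|DG(0)w|&=|DG(0)(w-w_{[r]})|\le CL^{-d/2-r-1},\\ |D^2G(0)(w,w')|&=|D^2G(0)(w-w_{[0]},w')+D^2G(0)(w_{[0]},w'-w'_{[0]})|\le CL^{-d-1},\\ |D^3G(tv)(w,w',w'')|&\le CL^{-3d/2}e^{\frac\lambda2\widehat W_k^B(v)}\qquad(0\le t\le1).\end{aligned}$$
The last line uses $D^3G=D^3F$. All three powers of $L$ are at most $L^{-d-1/2}$. Taylor's formula for $G$, $DG$ and $D^2G$ yields
$$|G|_{k+1,B',v}\le CL^{-d-1/2}(1+|v|_{k+1,B'})^3e^{\frac\lambda2\widehat W_k^B(v)},$$
and (5.5) follows from (5.2) and (4.5).

For (5.6), write $F(v)-F(0)=\int_0^1DF(tv)v\,dt$. Every derivative gains a factor $2L^{-d/2}$ by (4.4), and we conclude in the same way. ∎

For an invariant activity $R$ at scale $k$, define
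$$\mathbf B_kR=\Pi\,\mathbb ER(B,\cdot+\zeta_{k+1}),\qquad\mathbf C_kR=\mathbf L_kR-(\mathbf B_kR)^{(k+1)}+\mathbf P_kR .$$
By invariance, $\mathbf B_kR$ does not depend on $B$. By (4.6),
$$\mathbf S_k(H^{(k)}+R)=(H+\mathbf B_kR)^{(k+1)}+\mathbf C_kR+\mathbf N_k(H^{(k)}+R).\tag{5.7}$$

**Corollary 5.4.** *There is $C_{\mathbf B}=C_{\mathbf B}(d,V)$ such that, for large $L$ and either value of $\lambda$,*
$$|\mathbf B_kR|_k\le C_{\mathbf B}\|R\|_k,\qquad\|\mathbf C_kR\|_{k+1}\le\tfrac1{32}\|R\|_k .$$

*Proof.* By Lemma 5.1(3), Lemma 5.3 applies to $\mathbb ER(B,\cdot+\zeta_{k+1})$ divided by $M\|R\|_k$. Summing (5.5) over the $L^d$ blocks in $B'$ gives $\|\mathbf C_k\|\le CML^{-1/2}+\frac1{64}$. Neither $C$ nor $M$ depends on $L$. ∎

### Step 4: The initial activity

In this step and the next, $\lambda=1-\kappa$. Put
$$\Phi(z)=\beta\big(V(u+\beta^{-1/2}z)-V(u)-\beta^{-1/2}DV(u)z\big),\qquad\mathcal K(z)=e^{\frac12z\cdot Qz-\Phi(z)}-1 .$$
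Given a relevant Hamiltonian $H$, take $\mathbf a=Q+q(H)$ and define
$$K_0(x,v)=e^{H^{(0)}(x,v)}\big(1+\mathcal K(v(x))\big)-1,\qquad K_0(Y)=\prod_{x\in Y}K_0(x).\tag{5.8}$$

**Lemma 5.5.** *For small $\varrho$ there are $\beta_0,\delta_0$ such that, if $\beta\ge\beta_0$, $|u|<\delta_0$ and $|H|_0\le2C_{\mathbf B}\varrho$, then*
$$|K_0(x)|_{0,x,v}\le C\varrho\,e^{\frac\lambda2W_0^x(v)},\qquad\|K_0-H^{(0)}\|_0\le\varrho .$$

*Proof.* Subtracting an affine function from $V$ does not change $\Phi$, so assume $V(0)=0$ and $DV(0)=0$. For small $u$,
$$V(u+y)-V(u)-DV(u)y\ge\tfrac\omega2|y|^2\qquad\text{for all }y.$$
For $y$ in a fixed small ball this follows from $D^2V\ge\omega_0/2$ near $0$. Outside that ball it follows from $V(u+y)\ge\omega|u+y|^2$, because $V(u)$ and $DV(u)$ tend to $0$ with $u$. Thus $\Phi(z)\ge\frac\omega2|z|^2$.

By (2.2), the derivatives of $\Phi$ of orders one to three are bounded by $C_te^{t|z|^2}$ for every $t>0$, uniformly in $\beta\ge1$ and $|u|\le1$. Hence
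$$|D^j\mathcal K(z)|\le C\exp\big(\tfrac12z\cdot Qz-\tfrac\omega4|z|^2\big)\qquad(j\le3).$$
Also $\mathcal K\to0$ in $C^3_{\rm loc}$ as $\beta\to\infty$ and $u\to0$. We can therefore choose $\beta_0,\delta_0$ so that
$$\sum_{j\le3}|D^j\mathcal K(z)|\le\varrho^2\exp\big(\tfrac12z\cdot Qz-\tfrac\omega8|z|^2\big)\le\varrho^2\exp\big(\tfrac\lambda2(1-3\kappa)z\cdot\mathbf az\big).$$
The last inequality uses $|q|\le\omega/8$, which holds for small $\varrho$, and the value of $\kappa$.

Abbreviate $h=H^{(0)}(x)$. Then $K_0(x)-h=(e^h-1-h)+e^h\mathcal K$. By (4.6), $|h|_{0,x,v}\le C\varrho(1+\|v\|_{0,x})^2$. Submultiplicativity and the term $\theta\|v\|_{0,x}^2$ in the weight give, for small $\varrho$,
$$|K_0(x)-h|_{0,x,v}\le C\varrho^2e^{\frac\lambda2W_0^x(v)}.$$
This implies the first claim. Since $W_0^Y=\sum_{x\in Y}W_0^x$, a polymer with $|Y|\ge2$ contributes at most $A^{|Y|-1}(C\varrho)^{|Y|}\le C_L\varrho^2$ to the norm. So $\|K_0-H^{(0)}\|_0\le C_L\varrho^2\le\varrho$. ∎

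### Step 5: Main representation theorem

**Theorem 5.6.** *Let $\beta\ge\beta_0$, $|u|<\delta_0$ and $N\ge1$. There is $H_0$ with $|H_0|_0\le2C_{\mathbf B}\varrho$ such that the activities defined by (5.8) with $H=H_0$, and by $K_{k+1}=\mathbf S_kK_k$, satisfy*
$$\|K_k\|_k\le C\varrho\,8^{-k}\qquad(0\le k\le N).$$

*Proof.* Consider the finite-dimensional compact convex set of sequences $(H_0,\dots,H_{N-1})$ with $|H_k|_k\le2C_{\mathbf B}\varrho8^{-k}$. Given such a sequence, take $\mathbf a=Q+q(H_0)$ and define
$$R_0=K_0-H_0^{(0)},\qquad R_{k+1}=\mathbf C_kR_k+\mathbf N_k(H_k^{(k)}+R_k).$$
We claim that $\|R_k\|_k\le\varrho8^{-k}$. For $k=0$ this is Lemma 5.5. The induction step is
$$\|R_{k+1}\|_{k+1}\le\tfrac1{32}\varrho8^{-k}+C_L\varrho^264^{-k}\le\varrho8^{-k-1}.$$
Now set
$$H_k'=-\sum_{j=k}^{N-1}\mathbf B_jR_j .$$
Since $|\cdot|_k\le|\cdot|_j$ for $k\le j$, we have $|H'_k|_k\le2C_{\mathbf B}\varrho8^{-k}$. So $(H_k)\mapsto(H_k')$ maps the set into itself.

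This map is continuous. Indeed, by induction on $k$, the functions $R_k(Y,v)$ and their first three derivatives in $v$ are jointly continuous in $v$ and the sequence. For the induction step, write $\zeta_{k+1}=\Gamma_{k+1}^{1/2}\xi$ with $\xi$ standard Gaussian. Lemma 5.1(2) then supplies an integrable majorant that does not depend on $\mathbf a$.

By Brouwer's theorem there is a fixed point. With $H_N=0$, it satisfies $H_{k+1}=H_k+\mathbf B_kR_k$. By (5.7), $K_k=H_k^{(k)}+R_k$ for all $k$, and the bound follows. ∎

We fix one such $H_0=(h_\emptyset,(h_\alpha),q)$ for each $N,\beta,u$, and write $\mathbf a=\mathbf a_N(u)=Q+q$. No regularity of this choice in $u$ is needed. Put
$$Z=\mathcal Z_0[K_0]=\prod_x(1+K_0(x)).$$
By (5.3),
$$\mathbb EZ(v+\eta)=1+K_N(\mathbb T,v),\qquad|K_N(\mathbb T)|_{N,\mathbb T,0}\le C\varrho8^{-N}\le\tfrac12.\tag{5.9}$$

Differences of periodic functions sum to zero. So for $\eta=\beta^{1/2}\nabla\phi$ and $c\in\mathbb R^d$, the definitions give
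$$\exp\Big(-\beta\sum_xV\big(\nabla\phi(x)+u+\beta^{-1/2}c\big)\Big)=e^{-L^{dN}\mathfrak p(c)}\,Z(\eta+c)\,e^{-\frac12(\eta,\mathbf a\eta)},\tag{5.10}$$
where
$$\mathfrak p(c)=\beta V(u)+h_\emptyset-\tfrac12\operatorname{tr}(q\Gamma(0,0))+\big(\beta^{1/2}DV(u)+h_0\big)\cdot c+\tfrac12c\cdot\mathbf ac .$$
In particular, the law $\mu$ of $\beta^{1/2}\nabla\phi$ under $\gamma^{(u)}_{N,\beta}$ has density $Z/\mathbb EZ$ with respect to the Gaussian law of $\eta$.

## 6. Extended renormalisation group flow

From now on activities are measured with $\lambda=1$.

### 6.1. External fields

**Proposition 6.1.** *Let $1\le k\le N$ and let $\psi$ be a gradient field. If $k<N$, assume that $\psi$ is supported in $\{|x|_\infty\le L^k/8\}$. Then*
$$\Big|e^{-\frac12(\psi,\mathbf a\psi)}\,\mathbb E_\mu\big[e^{(\eta,\mathbf a\psi)}\big]-1\Big|\le C8^{-k}\exp\big(C\|\psi\|_{k,\mathbb T}^2\big).$$

*Proof.* By a shift of the Gaussian variable,
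$$\mathbb E_\mu\big[e^{(\eta,\mathbf a\psi)}\big]=e^{\frac12(\psi,\mathbf a\psi)}\,\frac{\mathbb EZ(\eta+\psi)}{\mathbb EZ(\eta)}.\tag{6.1}$$
Call an activity at scale $j$ *pinned* if it vanishes on polymers not containing $B_j^0$. By the support assumption,
$$\Psi_k(Y,v)=K_k(Y,v+\psi)-K_k(Y,v)$$
is pinned. Every non-negative quadratic form satisfies $(1-\kappa)W(v+\psi)\le W(v)+\kappa^{-1}W(\psi)$. Theorem 5.6 holds with $\lambda=1-\kappa$, so Lemma 5.1(1) gives
$$\tau:=\|\Psi_k\|_k\le C8^{-k}\exp\big(C\|\psi\|_{k,\mathbb T}^2\big).$$

For $j\ge k$ define $\Psi_{j+1}=\mathbf S_j(K_j+\Psi_j)-K_{j+1}$. If $X\supset B_j^0$, then $\pi(X)\supset B_{j+1}^0$, because a connected polymer of at most $2^{d+1}$ blocks containing $B_j^0$ lies inside $B_{j+1}^0$. Hence each $\Psi_j$ is pinned. At most one component of $X$ contains $B_j^0$, so the recursion is exactly linear:
$$\Psi_{j+1}=\mathbf L_j\Psi_j+\mathbf P_j\Psi_j+D\mathbf N_j(K_j)\Psi_j .$$

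Let $\mathbf 1_j$ be the activity equal to $1$ on $B_j^0$ and to $0$ on all other polymers. Then $\mathbf L_j\mathbf 1_j=\mathbf 1_{j+1}$ and $\mathbf P_j\mathbf 1_j=0$. Write $\Psi_j=c_j\mathbf 1_j+\Psi_j'$, where
$$c_k=0,\qquad c_{j+1}=c_j+\mathbb E\Psi_j'(B_j^0,\zeta_{j+1}).$$
By Lemma 5.1(3), Lemma 5.2 and (5.6), for large $L$,
$$|c_{j+1}-c_j|\le M\|\Psi'_j\|_j,\qquad\|\Psi'_{j+1}\|_{j+1}\le\tfrac14\|\Psi'_j\|_j+C_L\varrho8^{-j}\big(|c_j|+\|\Psi'_j\|_j\big).$$
For small $\varrho$, induction gives $\|\Psi_j'\|_j\le2^{k-j}\tau$ and $|c_j|\le2M\tau$. Finally, (5.3) shows that
$$\mathbb EZ(\eta+\psi)=\mathbb E\,\mathcal Z_k[K_k+\Psi_k](\zeta_{k+1}+\dots+\zeta_N)=\mathbb EZ(\eta)+\Psi_N(\mathbb T,0).$$
As $|\Psi_N(\mathbb T,0)|\le(2M+1)\tau$, the claim follows from (6.1) and (5.9). ∎

### 6.2. Variation of the tilt

The next statement is needed only to bound the third derivatives of the surface tension.

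**Proposition 6.2.** *Let $O(z)=\partial_iV(u+\beta^{-1/2}z)$. There are a relevant Hamiltonian $\dot H_0$ with $q(\dot H_0)=0$ and an activity $\dot K_N$ with $\|\dot K_N\|_N\le C4^N$ such that, for all $v$,*
$$\mathbb E\Big[Z(v+\eta)\Big(\dot H_0^{(0)}(\mathbb T,v+\eta)+\sum_xO\big(v(x)+\eta(x)\big)\Big)\Big]=\dot K_N(\mathbb T,v).\tag{6.2}$$

*Proof.* For any $\dot H_0$, put
$$\dot K_0(Y,v)=\sum_{x\in Y}\big(\dot H_0^{(0)}(x,v)+O(v(x))\big)\big(1+K_0(x,v)\big)\prod_{y\in Y\setminus\{x\}}K_0(y,v),$$
and let $\dot K_{k+1}=D\mathbf S_k(K_k)\dot K_k$. Differentiating the polynomial identity (5.3) along $K_0+t\dot K_0$ gives (6.2). It remains to choose $\dot H_0$.

Lemma 5.5 bounds $K_0$ with $\lambda=1-\kappa$. The spare factor $e^{\kappa W_0/2}$ absorbs the growth of $\dot H_0^{(0)}$ and, by (2.2), that of $O$. Hence $\dot K_0-\dot H_0^{(0)}$ is an affine function of $\dot H_0$ whose constant term has norm at most $C$ and whose linear part has norm at most $C_L\varrho$.

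Consider sequences $\dot R=(\dot R_0,\dots,\dot R_N)$ of invariant activities, with norm $\|\dot R\|=\max_k2^k\|\dot R_k\|_k$. To such a sequence associate
$$\dot H_k=J-\sum_{j=k}^{N-1}\mathbf B_j\dot R_j ,$$
where $J$ has only a quadratic coefficient, chosen so that $q(\dot H_0)=0$. Since $|J|_k=4^k|J|_0$, we have $|\dot H_k|_k\le C4^k\|\dot R\|$. Define an affine map $\dot R\mapsto\dot R'$ by
$$\dot R_0'=\dot K_0-\dot H_0^{(0)},\qquad\dot R'_{k+1}=\mathbf C_k\dot R_k+D\mathbf N_k(K_k)(\dot H_k^{(k)}+\dot R_k).$$
Because $\|K_k\|_k\le C\varrho8^{-k}$, its linear part has norm at most $\frac1{16}+C_L\varrho\le\frac12$. It therefore has a fixed point with $\|\dot R\|\le C$. By the derivative of (5.7), $\dot K_k=\dot H_k^{(k)}+\dot R_k$ at this fixed point. Thus $\|\dot K_N\|_N\le C4^N$. ∎

## 7. Proofs of the main results

### 7.1. Identifying the Hessian of surface tension

**Proposition 7.1.** *For fixed $\beta\ge\beta_0$, the functions $\sigma_{N,\beta}$ are bounded in $C^3(B_{\delta_0}(0))$ uniformly in $N$, and*
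$$|D^2\sigma_{N,\beta}(u)-\mathbf a_N(u)|\le C32^{-N}.$$

*Proof.* Fix $u$. Integrating (5.10) and using (5.9), we obtain for all $c\in\mathbb R^d$
$$\beta\sigma_{N,\beta}(u+\beta^{-1/2}c)=\mathfrak p(c)+\frac1{2L^{dN}}\sum_{p\ne0}\log\frac{\beta\widehat{\mathscr A}(p)}{2\pi}-L^{-dN}\log\big(1+K_N(\mathbb T,c)\big).$$
In particular $\sigma_{N,\beta}$ is $C^3$. The middle term is independent of $c$, and is bounded in $N$ because $\log|p|$ is integrable.

A constant field has $|c|_{N,\mathbb T}=2^{-N}L^{dN/2}|c|$. Thus, for $j\le2$,
$$\begin{aligned}|D_c^jK_N(\mathbb T,0)|&\le C8^{-N}(2^{-N}L^{dN/2})^j,\\ |D_c^j\dot K_N(\mathbb T,0)|&\le C4^N(2^{-N}L^{dN/2})^j .\end{aligned}\tag{7.1}$$
The first bound gives the estimate on the Hessian, and uniform bounds on $\sigma_{N,\beta}(u)$ and $D\sigma_{N,\beta}(u)$.

For the third derivatives, differentiate $Z_{N,\beta}$ under the integral sign, as (2.1) and (2.2) allow. By (5.10) and (6.2),
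$$\begin{aligned}\partial_i\sigma_{N,\beta}(u+\beta^{-1/2}c)&=L^{-dN}\,\frac{\mathbb E\big[Z(\eta+c)\sum_xO(\eta(x)+c)\big]}{\mathbb EZ(\eta+c)}\\&=-\dot h_\emptyset-\dot h_0\cdot c+L^{-dN}\frac{\dot K_N(\mathbb T,c)}{1+K_N(\mathbb T,c)},\end{aligned}$$
where $\dot h_\emptyset,\dot h_0$ are coefficients of $\dot H_0$. By (7.1), the second derivative of the right side at $c=0$ is bounded by $C$. Hence $|D^3\sigma_{N,\beta}(u)|\le C\beta$. ∎

By the Arzelà–Ascoli theorem, there is a subsequence $(N_\ell)$ along which $\sigma_{N,\beta}$ converges in $C^2$ to some $\sigma_\beta\in C^{2,1}(B_{\delta_0}(0))$. For every $|u|<\delta_0$,
$$\mathbf a_{N_\ell}(u)\to\mathscr H=D^2\sigma_\beta(u),\qquad\mathscr H\ge\omega_0/2.\tag{7.2}$$

### 7.2. Characterising the scaling limits

From here on, constants may also depend on $L$ and on the test function.

*Proof of Theorem 2.1.* Subtracting its mean from $f_N$ does not change $(f_N,\phi)$. After doing so, put $\psi=\beta^{-1/2}\nabla\mathscr A^{-1}f_N$. Then $(f_N,\phi)=(\eta,\mathbf a\psi)$ for $\eta=\beta^{1/2}\nabla\phi$.

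The operator $\nabla\mathscr A^{-1}$ has norm at most $CL^N$ and commutes with differences. Also $|\nabla^\alpha f_N|_2\le CL^{-N(1+|\alpha|)}$ for $|\alpha|\le n$. Hence $\|\psi\|_{N,\mathbb T}\le C$, and Proposition 6.1 with $k=N$ gives
$$\mathbb E_{\gamma^{(u)}_{N,\beta}}\big[e^{(f_N,\phi)}\big]=\exp\Big(\frac1{2\beta}(f_N,\mathscr A^{-1}f_N)\Big)\big(1+O(8^{-N})\big).$$
The discrete Fourier coefficients of $f$ converge to the continuum ones, and summation by parts shows that they decay faster than any power, uniformly in $N$. By (7.2) and dominated convergence,
$$(f_{N_\ell},\mathscr A^{-1}f_{N_\ell})\to\sum_{m\in\mathbb Z^d\setminus\{0\}}\frac{|\hat f(m)|^2}{4\pi^2\,m\cdot\mathscr Hm}=(f,\mathscr C_{\mathbb T^d}f)_{L^2}.\qquad∎$$

*Proof of Theorem 2.2.* The observable is $(\eta,F)$ with $F=\beta^{-1/2}\nabla g_\varepsilon$. This field is supported in $\{|x|_\infty\le C/\varepsilon\}$, and $|\nabla^\alpha F|\le C\varepsilon^{d/2+|\alpha|}$ for $|\alpha|\le n$.

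Let $k$ be the least integer with $\rho:=\varepsilon L^k\ge\log\log(1/\varepsilon)$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $N>k$. Put
$$\psi_k=(\Gamma_1+\dots+\Gamma_k)F,\qquad\psi_j=\Gamma_jF\quad(k<j\le N).$$
Since $\Gamma\mathbf a\eta=\eta$, we have $(\eta,F)=X+Y$, where
$$X=(\eta,\mathbf a\psi_k),\qquad Y=\sum_{j>k}(\eta,\mathbf a\psi_j).$$
For small $\varepsilon$, Lemma 4.1 shows that each $\psi_j$ is a gradient field satisfying the support condition of Proposition 6.1 at scale $j$. As $\|\Gamma\|\le C$,
$$\|\psi_k\|_{k,\mathbb T}\le C\|F\|_{k,\mathbb T}\le C\rho^n .$$
By (4.1), Plancherel's identity and $|\hat F|\le C\varepsilon^{-d/2}$, for $j>k$,
$$\|\psi_j\|_{j,\mathbb T}\le C(\varepsilon L^j)^{-d/2}\le C\rho^{-1}2^{k-j}.$$
In particular $|\Gamma F-\psi_k|_2\le C/\rho$, so that $(\psi_k,\mathbf a\psi_k)=(F,\Gamma F)+o(1)$. Also $(F,\Gamma F)\le C$.

Fix $t\in\mathbb R$. By the choice of $k$ we have $8^{-k}e^{Ct^2\rho^{2n}}\to0$, so Proposition 6.1 gives
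$$\mathbb E_\mu e^{tX}=e^{\frac{t^2}2(F,\Gamma F)}+o(1).$$
The numbers $2^{k-j}$, $j>k$, have sum less than one. By convexity of the exponential and Proposition 6.1 at scale $j$,
$$\mathbb E_\mu e^{tY}\le\max\Big(1,\ \max_{j>k}\mathbb E_\mu e^{t2^{j-k}(\eta,\mathbf a\psi_j)}\Big)\le1+o(1).\tag{7.3}$$
Since $\mathbb E_\mu e^Y\ge1/\mathbb E_\mu e^{-Y}$, it follows that $\mathbb E_\mu(e^Y-1)^2=o(1)$. As $e^X$ is bounded in $L^2(\mu)$, the Cauchy–Schwarz inequality yields
$$\mathbb E_\mu\big[e^{(\eta,F)}\big]=e^{\frac12(F,\Gamma F)}+o(1).\tag{7.4}$$

Now fix a small $\varepsilon$ and let $N\to\infty$ along the subsequence that defines $\gamma_\infty$. The variable $e^{(\eta,F)}$ is a continuous function of finitely many gradients. It is uniformly integrable, by (7.4) applied to $2g$. So its expectation converges to its expectation under $\gamma_\infty$. By (7.2) and convergence of Riemann sums,
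$$\beta(F,\Gamma F)\to\int_{[-\pi,\pi]^d}\frac{|s(p)|^4\,|\widehat{g_\varepsilon}(p)|^2}{\overline{s(p)}\cdot\mathscr Hs(p)}\,\frac{dp}{(2\pi)^d}.$$

Finally replace $p$ by $\varepsilon p$. We have $\varepsilon^{d/2+1}\widehat{g_\varepsilon}(\varepsilon p)\to\hat g(p)$. By summation by parts, this quantity is bounded by $C(1+|p|)^{-d-2}$ for $|p|_\infty\le\pi/\varepsilon$. As $\varepsilon\to0$, the integral therefore converges to
$$\int_{\mathbb R^d}\frac{|p|^4|\hat g(p)|^2}{p\cdot\mathscr Hp}\,\frac{dp}{(2\pi)^d}=(f,\mathscr C_{\mathbb R^d}f)_{L^2}.$$
Together with (7.4), this proves the theorem. ∎

**Remark 7.2.** Weak limits $\gamma_\infty$ do exist. The convexity bound in (7.3), applied with $k=0$ to a field $F$ supported at the origin, gives $\sup_N\mathbb E_\mu e^{\pm\eta_i(0)}<\infty$. Tightness follows by translation invariance.
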